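\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sV}{\mathsf V}
\newcommand{\m}{\mathsf m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\be}{\mathbf e}
\newcommand{\tS}{\widetilde S}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ran}{Ran}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the conditional asymptotic stability of solitary
waves of the Euler--Poisson system on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bae, Cuccagna and Maeda proved that a solution of the isothermal
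Euler--Poisson system which stays close to a small solitary wave converges
locally to a solitary wave. We give a short proof of their theorem, based on
one virial inequality and on Duhamel's formula in an exponentially weighted
space. Jost functions and Kato smoothing are not needed.
\end{abstract}

\section{Introduction}

We study the Euler--Poisson system
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\partial_t n+\partial_x\big((1+n)u\big)=0,\\
&\partial_t u+\partial_x\big(\tfrac12u^2+K\log(1+n)+\phi\big)=0,
 \qquad (t,x)\in\R_+\times\R,\\
&-\partial_x^2\phi+e^\phi=1+n,
\end{aligned}
\right.
\end{equation}
where $K>0$ is fixed. It models isothermal ions, with density $1+n$ and
velocity $u$, which interact through the potential $\phi$ with Boltzmann
electrons.

Let $\sV=\sqrt{1+K}$ be the ion sound speed. For $c$ in an interval
$(\sV,c_K)$ the system has solitary waves $S_c(x-ct)$, with
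$S_c=(n_c,u_c,\phi_c)$, see \cite{CDMS,BK19}. Bae and Kwon \cite{BK22} showed
that the small ones are linearly stable in exponentially weighted spaces.
Nonlinear stability is more delicate, because smooth solutions may break down
\cite{BCK} and the energy--momentum functional is indefinite. Bae, Cuccagna
and Maeda \cite{BCM} proved asymptotic stability for those solutions that stay
near a solitary wave at all times. Our purpose is to give a simpler proof of
their result.

\subsection{Main result}

As in \cite{BCM}, a solution is a function
$U=(n,u,\phi)\in C^0([0,\infty),H^1(\R,\R^3))$ which satisfies \eqref{EP} in
the sense of distributions. We write $\langle x\rangle=\sqrt{1+x^2}$.

\begin{theorem}[{\cite[Theorem 1.1]{BCM}}]\label{thm:main}
There is $\varepsilon_0\in(0,c_K-\sV)$ with the following property. Given
$c_0\in(\sV,\sV+\varepsilon_0)$, $a>0$ and $\epsilon>0$, there is $\delta>0$
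such that every solution $U$ of \eqref{EP} with
\begin{equation}\label{hyp}
\sup_{t\ge0}\inf_{x_0\in\R}\|U(t)-S_{c_0}(\cdot-x_0)\|_{H^1}\le\delta
\end{equation}
can be written as
\begin{equation}\label{ansatz}
U(t,x+D(t))=S_{c(t)}(x)+V(t,x),
\end{equation}
where $(c,D)\in C^1([0,\infty),(c_0-\epsilon,c_0+\epsilon)\times\R)$ and
\begin{align}
&\int_0^\infty\!\!\int_\R e^{-2a\langle x\rangle}|V(t,x)|^2\,dx\,dt<\epsilon,
 \label{as1}\\
&\lim_{t\to\infty}\int_\R e^{-2a\langle x\rangle}|V(t,x)|^2\,dx=0,\label{as2}\\
&\lim_{t\to\infty}c(t)=c_+\quad\text{for some }c_+>0.\label{as3}
\end{align}
\end{theorem}

The proof in \cite{BCM} has two steps. Three virial inequalities bound $V$ by
a localized norm of its potential component. This norm is then estimated by
Kato smoothing, applied to a spatial truncation of $V$. The truncation creates
a commutator which is not small in the weighted $L^1$ norm of the smoothing
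estimate. A large part of \cite{BCM} is therefore a fine analysis of the
resolvent on the continuous spectrum, by means of Jost functions. For the
generalized BBM equation, Cuccagna, Del Santo and Maeda \cite{CDM} have since
obtained such smoothing estimates without Jost functions.

We keep the two steps of \cite{BCM} and the use of a slowly varying cutoff,
which goes back to Kowalczyk, Martel and Mu\~noz \cite{KMM}. What we change is
the norm. Three observations make the proof short.
\begin{enumerate}
\item The weight $e^{2\beta x}$ of the linear theory, flattened for $x>R$, is
an admissible virial weight, with constants independent of $R$. In the
resulting norm the commutator with a cutoff at scale $R$ is $O(R^{-1})$. So
the exponential decay of the semigroup closes the estimates directly.
\item Written in terms of the electron current, the quadratic part of the
energy flux in the sonic frame is essentially a sum of three squares. They
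control all of $V$ except the potential. One virial inequality therefore
suffices.
\item We apply the semigroup in a norm of order $-1$. This absorbs the
derivative in the quasilinear terms and still controls the potential.
\end{enumerate}

Exponential weights were introduced in the study of solitons by Pego and
Weinstein \cite{PW}, and virial weights of our type come from Martel and Merle
\cite{MM}. The two tools were combined by Mizumachi \cite{Mi04} and El Dika
\cite{ElD} for the BBM equation, and later in \cite{Mi09,MPQ,MT}. The last
three papers split off a small global solution of the nonlinear equation,
which is not available for \eqref{EP}. For solutions of \eqref{EP} near zero,
Maeda and Mizumachi \cite{MaMi} computed the nonlocal energy flux and proved a
virial estimate in supersonic frames. Our identity \eqref{local} is the
relative version of theirs, in the sense of Dafermos \cite{Daf}.

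We quote two results, Theorems \ref{thm:wave} and \ref{thm:lin} below. Both
are due to Bae and Kwon and both are also used in \cite{BCM}. No result of
\cite{BCM} is used here.

\section{Notation}

\begin{enumerate}
\item We write $\dot h=\partial_th$ and $h'=\partial_xh$. The $L^2$ pairing is
$\langle\cdot,\cdot\rangle$. The standard basis of $\R^2$ is $\be_1,\be_2$,
the matrix $\sigma_1$ exchanges these two vectors, and $h_1,h_2$ are the
components of $h\in\R^2$. We set $\tU=(n,u)$ and $\tS_c=(n_c,u_c)$.

\item We set $\varepsilon=c_0-\sV$. The number $\beta>0$ is fixed in
\eqref{beta}, and
\[
\rho(x)=e^{-2\beta|x|},\qquad \|h\|_\beta=\|e^{\beta x}h\|_{L^2}.
\]
The spaces $L^2_\beta$ and $H^1_\beta$ consist of the $h$ with $e^{\beta x}h$
in $L^2$ and in $H^1$, respectively.

\item The parameters are chosen in this order: $\varepsilon_0\le\frac12$ is
small in terms of $K$, then $R\ge1$ is large in terms of $c_0$, and then
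$\delta$ is small in terms of $c_0$ and $R$. Constants $C$, and those implicit
in $O(\cdot)$, depend only on $K$. Constants $C_0$, and those implicit in
$\lesssim$, depend only on $K$ and $c_0$. Constants $C_R$ may also depend on
$R$.

\item We fix $\chi_1\in C_c^\infty((-1,1),[0,1])$, equal to $1$ on
$[-\frac12,\frac12]$, and set $\chi=\chi_1(\cdot/R)$.

\item We use the bounded weights
\[
\varphi_R=\frac1{2\beta}\,\frac{e^{2\beta x}}{1+e^{2\beta(x-R)}},\qquad
\omega_R=\varphi_R'=\frac{e^{2\beta x}}{(1+e^{2\beta(x-R)})^2}.
\]
They satisfy
\begin{gather}
|\omega_R'|\le2\beta\omega_R,\qquad
\tfrac14\rho\le\omega_R\le e^{2\beta x},\qquad
\beta\varphi_R\le\min\{e^{2\beta x},\rho^{-1}\omega_R\},\label{w1}\\
e^{2\beta x}\le4\omega_R\quad\text{for }x\le R.\label{w2}
\end{gather}

\item For the fluid energy
$\eta(n,u)=\frac12(1+n)u^2+K\big((1+n)\log(1+n)-n\big)$, the first two
equations of \eqref{EP} read
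\begin{equation}\label{EP1}
\partial_t\tU=-\sigma_1\big(\nabla\eta(\tU)+\phi\,\be_1\big)'.
\end{equation}
\end{enumerate}

\section{Solitary waves, linearization and modulation}

\subsection{Solitary waves}

The profile $S_c$ is smooth and even, has positive components, and solves
\begin{equation}\label{profile}
c\,\tS_c=\sigma_1\big(\nabla\eta(\tS_c)+\phi_c\be_1\big),\qquad
-\phi_c''+e^{\phi_c}=1+n_c .
\end{equation}

\begin{theorem}[{\cite{BK19}, see \cite[Section 2]{BK22}}]\label{thm:wave}
There are positive constants $\alpha$ and $\kappa_k$, $k\ge0$, depending only
on $K$, such that for all sufficiently small $c-\sV>0$
\[
|\partial_x^kS_c(x)|\le\kappa_k(c-\sV)^{1+k/2}e^{-\alpha\sqrt{c-\sV}\,|x|}.
\]
\end{theorem}

We fix
\begin{equation}\label{beta}
\beta=b\sqrt\varepsilon,\qquad b=\min\Big\{\frac\alpha8,\frac1{12\sV}\Big\}.
\end{equation}
Since $b$ depends only on $K$, we have
\begin{equation}\label{Sbound}
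|S_c|\le C\varepsilon\rho^2,\qquad |S_c'|\le C\varepsilon\beta\rho^2
\qquad\text{for }|c-c_0|\le\varepsilon/2 .
\end{equation}
The following standard fact is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:c}
The map $c\mapsto\cosh(4\beta x)S_c\in H^2$ is $C^1$ near $c_0$. In
particular, $|\partial_cS_c|\lesssim\rho^2$ for $c$ near $c_0$.
\end{lemma}

\subsection{Linearized operator}

We set
\[
L_c=\sigma_1\nabla^2\eta(\tS_c)-c=
\begin{pmatrix}u_c-c&1+n_c\\ \frac K{1+n_c}&u_c-c\end{pmatrix},\qquad
L=L_{c_0},\qquad G=(-\partial_x^2+e^{\phi_{c_0}})^{-1}.
\]
After conjugation by $e^{\beta x}$, the quadratic form of $G^{-1}$ is
$\int h'^2+(e^{\phi_{c_0}}-\beta^2)h^2$, which is coercive on $H^1$. By the
Lax--Milgram theorem, $G$, $\partial_xG$ and $G\partial_x$ are bounded on
$L^2_\beta$. The linearization of \eqref{EP} at $S_{c_0}$, in the moving
frame, is
\[
\cL h=-\big(Lh+\be_2\,Gh_1\big)'.
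\]
Let $\xi_1=\tS_{c_0}'$ and $\xi_2=\partial_c\tS_c|_{c=c_0}$. Differentiating
\eqref{profile} gives $\cL\xi_1=0$ and $\cL\xi_2=-\xi_1$.

\begin{theorem}[{\cite[Proposition 1.2 and Theorem 1.3]{BK22}}]\label{thm:lin}
Fix $b\in(0,\sqrt{2\sV/3})$ and let $\beta=b\sqrt\varepsilon$. For all
sufficiently small $\varepsilon>0$, the operator $\cL$ with domain $H^1_\beta$
generates a $C_0$ semigroup on $L^2_\beta$. Its spectrum in
$\{\operatorname{Re}\lambda\ge0\}$ consists of the isolated eigenvalue $0$,
which has algebraic multiplicity two. If $P$ is the corresponding spectral
projection and $Q=1-P$, then there is $\theta>0$ such that
\[
\|e^{t\cL}Qh\|_\beta\lesssim e^{-\theta t}\|h\|_\beta
\qquad\text{for }t\ge0,\ h\in L^2_\beta .
\]
\end{theorem}

In particular, $\xi_1,\xi_2$ is a basis of $\Ran P$. We will measure
quasilinear terms in the weaker norm
\[
\|h\|_*=\|(1-\cL)^{-1}h\|_\beta\lesssim\|h\|_\beta .
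\]

\begin{lemma}\label{lem:star}
For $h\in L^2_\beta$ and $t\ge0$ we have
\begin{equation}\label{star1}
\|e^{t\cL}Qh\|_*\lesssim e^{-\theta t}\|h\|_*,\qquad
\|Ph\|_\beta+\|Gh_1\|_\beta\lesssim\|h\|_* .
\end{equation}
For $h\in H^1_\beta$ we have
\begin{equation}\label{star2}
\|h'\|_*\lesssim\|h\|_\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=(1-\cL)^{-1}h$. The resolvent commutes with $e^{t\cL}Q$, which gives
the first estimate. The second follows from $Ph=(1-\cL)Py$ and
$Gh_1=Gy_1+G(Ly)_1'$.

Next, $\det L=(c_0-u_{c_0})^2-K\ge\frac12$. So for $h\in H^1_\beta$ we have
$L^{-1}h\in H^1_\beta$ and
\[
h'=-\cL L^{-1}h-\be_2\big(G(L^{-1}h)_1\big)'.
\]
Since $(1-\cL)^{-1}\cL$ is bounded on $L^2_\beta$, this gives \eqref{star2}.
\end{proof}

The next lemma is needed only for \eqref{as3}. Let $Z_c=\sigma_1\tS_c$ and
$M(c)=\int n_cu_c$.

\begin{lemma}\label{lem:M}
For $h$ and $\psi$ in $L^2$ or in $L^2_\beta$ we have
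\begin{equation}\label{dual}
\langle L_ch+\psi\be_2,Z_c'\rangle
=\langle-\psi''+e^{\phi_c}\psi-h_1,\phi_c'\rangle .
\end{equation}
Moreover, $\partial_cM(c_0)\ne0$.
\end{lemma}

\begin{proof}
The $x$ derivative of \eqref{profile} reads
$\nabla^2\eta(\tS_c)\tS_c'=cZ_c'-\phi_c'\be_1$ and
$n_c'=(-\partial_x^2+e^{\phi_c})\phi_c'$. This gives \eqref{dual}.

Taking $c=c_0$ and $\psi=Gh_1$, we see that $Z_{c_0}$ annihilates $\Ran\cL$.
This range contains $\xi_1$ and $\Ran Q$, so
$L^2_\beta=\Ran\cL+\R\xi_2$. Since $Z_{c_0}\ne0$, we conclude that
$\partial_cM(c_0)=\langle\xi_2,Z_{c_0}\rangle\ne0$.
\end{proof}

\subsection{Modulation}

From now on $U$ is a solution satisfying \eqref{hyp}. By \eqref{EP1},
$\tU\in C^1([0,\infty),L^2)$. The Poisson equation gives
$\phi\in C^0([0,\infty),H^3)$. Since $-\partial_x^2+e^\phi:H^2\to L^2$ is
invertible, the inverse function theorem gives $\phi\in C^1([0,\infty),H^2)$.

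As $R\to\infty$ and $c\to c_0$, the vectors $P(\chi\tS_c')$ and
$P(\chi\partial_c\tS_c)$ tend to $\xi_1$ and $\xi_2$. Hence, for $R$ large and
$c$ near $c_0$,
\begin{equation}\label{nondeg}
|s_1|+|s_2|\lesssim
\big\|P\big(\chi(s_1\tS_c'+s_2\partial_c\tS_c)\big)\big\|_\beta
\qquad\text{for all }s_1,s_2\in\R .
\end{equation}
In \eqref{ansatz} we write $V=(p,q,\psi)$ and $v=(p,q)$. The following lemma
is proved in Appendix \ref{app:B}.

\begin{lemma}[Modulation]\label{lem:mod}
For $R$ large and $\delta$ small there are $c,D\in C^1([0,\infty))$ such that
for all $t\ge0$
\begin{equation}\label{mod}
P(\chi v)=0,\qquad |c-c_0|+\|V\|_{H^1}\le C_R\delta .
\end{equation}
\end{lemma}

We have $v\in C^0H^1\cap C^1L^2$ and $\psi\in C^0H^3\cap C^1H^2$, which
justifies all the computations below. Set
\begin{gather*}
g=\nabla\eta(\tS_c+v)-\nabla\eta(\tS_c),\qquad
r=(\dot D-c)\tS_c'-\dot c\,\partial_c\tS_c,\\
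\m=|\dot D-c|+|\dot c| .
\end{gather*}
Then $|r|\lesssim\rho^2\m$. Subtracting \eqref{profile} from \eqref{EP}, we
obtain
\begin{align}
&\partial_tv=-A'+r,\qquad A=\sigma_1g-\dot Dv+\psi\be_2,\label{eqv}\\
&-\psi''+e^{\phi_c}(e^\psi-1)=p.\label{eqpsi}
\end{align}
By Taylor's formula,
\begin{equation}\label{A}
A=L_cv+\psi\be_2+O\big((|v|+\m)|v|\big).
\end{equation}

\section{Main estimates}

We measure the remainder by
\[
X(t)^2=\int\omega_R\big(|V|^2+\psi'^2\big)\,dx .
\]
By \eqref{mod}, $X\le C_R\delta$.

\begin{proposition}\label{prop:main}
For $R$ large and $\delta$ small,
$\int_0^\infty(X^2+\m^2)\,dt\le C_R\delta^2$.
\end{proposition}

This follows from three lemmas, proved in Sections \ref{sec:par},
\ref{sec:vir} and \ref{sec:pot}. In their statements $T>0$ is arbitrary, and
no constant depends on $T$.

\begin{lemma}\label{lem:par}
We have $\m\lesssim R^{-1}X$. In particular, $\m\le C_R\delta$.
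\end{lemma}

\begin{lemma}[Virial inequality]\label{lem:vir}
We have
\begin{equation}\label{vir1}
\int_0^TX^2\,dt\lesssim C_R\delta^2
+\int_0^T\Big(\m^2+\int\rho\,\omega_R\psi^2\,dx\Big)dt
\end{equation}
and, uniformly in $a\in(0,\beta]$,
\begin{equation}\label{vir2}
a\int_0^T\!\!\int\sech^2(ax)|V|^2\,dx\,dt
\lesssim C_R\delta^2+\int_0^T(X^2+\m^2)\,dt .
\end{equation}
\end{lemma}

\begin{lemma}[Bound on the potential]\label{lem:pot}
We have
\[
\int_0^T\|\chi\psi\|_\beta^2\,dt\lesssim C_R\delta^2+R^{-2}\int_0^TX^2\,dt .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We have $\omega_R\le e^{2\beta x}$, and $\rho\le e^{-\beta R}$ wherever
$\chi\ne1$. Hence
\[
\int\rho\,\omega_R\psi^2\,dx\le\|\chi\psi\|_\beta^2+e^{-\beta R}X^2 .
\]
The three lemmas now give
\[
\int_0^TX^2\,dt\le C_R\delta^2+C_0\big(R^{-2}+e^{-\beta R}\big)\int_0^TX^2\,dt .
\]
We fix $R$ so large that the last term can be absorbed, let $T\to\infty$, and
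use Lemma \ref{lem:par} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:main} and \eqref{vir2}, for every $a>0$,
\begin{equation}\label{quant}
\int_0^\infty\!\!\int e^{-2a\langle x\rangle}|V|^2\,dx\,dt
\le\frac{C_R\delta^2}{\min\{a,\beta\}} .
\end{equation}
For $\delta$ small this is \eqref{as1}, and \eqref{mod} gives
$|c-c_0|<\epsilon$.

By \eqref{mod}, \eqref{eqv} and Lemma \ref{lem:par}, $\partial_tv$ is bounded
in $L^2$. So is $\partial_t\psi$, because \eqref{eqpsi} gives
\[
(-\partial_x^2+e^{\phi_c+\psi})\partial_t\psi
=\partial_tp-\dot c\,e^{\phi_c}(e^\psi-1)\partial_c\phi_c .
\]
The inner integral in \eqref{quant} is thus a Lipschitz and integrable
function of $t$. This proves \eqref{as2} for every $a>0$.

Finally, $\langle r,Z_c\rangle=-\frac d{dt}M(c)$, so \eqref{eqv} gives
\[
\frac d{dt}\big(M(c)+\langle v,Z_c\rangle\big)
=\langle A,Z_c'\rangle+\dot c\,\langle v,\partial_cZ_c\rangle .
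\]
By \eqref{eqpsi}, $-\psi''+e^{\phi_c}\psi-p=O(\psi^2)$. In view of \eqref{A},
\eqref{dual} and \eqref{w1}, the right-hand side above is bounded in absolute
value by
\[
C_0\int\rho^2\big(|V|^2+\m|V|\big)dx\lesssim X^2+\m^2\in L^1(0,\infty).
\]
Since $\langle v,Z_c\rangle\to0$ by \eqref{as2}, $M(c(t))$ converges. By Lemma
\ref{lem:M}, $M$ is strictly monotone on $[c_0-C_R\delta,c_0+C_R\delta]$. So
$c(t)$ converges to a point of this interval, which proves \eqref{as3}.
\end{proof}

\section{Proof of Lemma \ref{lem:par}}\label{sec:par}

Let $w=\chi v$. Multiplying \eqref{eqv} by $\chi$, we get
\begin{equation}\label{eqw}
\partial_tw=\cL w+\chi r+F,\qquad F=\chi'A-B',
\end{equation}
where
\[
B=\chi\,(A-Lv-\psi\be_2)+\be_2\,(\chi\psi-Gw_1).
\]
By \eqref{eqpsi},
\[
(-\partial_x^2+e^{\phi_{c_0}})(\chi\psi)-w_1
=-2\chi'\psi'-\chi''\psi
+\chi\big(e^{\phi_{c_0}}\psi-e^{\phi_c}(e^\psi-1)\big).
\]
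The right-hand side is supported in $[-R,R]$, where \eqref{w2} applies. It is
bounded by $C_0(R^{-1}+|c-c_0|+|\psi|)(|\psi|+|\psi'|)$. Applying $G$ and using
\eqref{mod}, we find, for $\delta$ small,
\begin{equation}\label{ell}
\|\chi\psi-Gw_1\|_\beta\lesssim(R^{-1}+C_R\delta)X\lesssim R^{-1}X .
\end{equation}
By \eqref{A},
\[
|A|\lesssim(1+\m)|V|,\qquad
|A-Lv-\psi\be_2|\lesssim(|c-c_0|+|v|+\m)|v| .
\]
Together with \eqref{star2}, \eqref{w2} and \eqref{ell}, this gives
\begin{equation}\label{F0}
\|F\|_*\lesssim\|\chi'A\|_\beta+\|B\|_\beta\lesssim(R^{-1}+\m)X .
\end{equation}
Since $Pw=0$ at all times, \eqref{eqw} gives $P(\chi r)=-PF$. By
\eqref{nondeg}, \eqref{star1} and \eqref{F0},
\[
\m\lesssim\|PF\|_\beta\lesssim R^{-1}X+\m X .
\]
Since $X\le C_R\delta$, the last term can be absorbed. This proves the lemma
and also shows that
\begin{equation}\label{F}
\|\chi r+F\|_*\lesssim R^{-1}X .
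\end{equation}
\qed

\section{The virial inequality: proof of Lemma \ref{lem:vir}}\label{sec:vir}

Let $\partial_\tau=\partial_t-\dot D\partial_x$ be the time derivative in the
laboratory frame, and let $j=g_2=(1+n_c+p)q+u_cp$ be the perturbation of the
ion current. Equation \eqref{eqv} reads
\begin{equation}\label{eqtau}
\partial_\tau p=-j'+r_1,\qquad \partial_\tau q=-(g_1+\psi)'+r_2 .
\end{equation}
We have $\partial_\tau S_c=\dot c\,\partial_cS_c-\dot DS_c'$. By
\eqref{Sbound}, \eqref{mod} and Lemmas \ref{lem:c} and \ref{lem:par}, for
$\delta$ small,
\begin{equation}\label{small}
|\partial_\tau S_c|\le C\varepsilon\beta\rho^2,\qquad
\tfrac\varepsilon2\le\dot D-\sV\le1,\qquad |S_c|+|V|\le\tfrac12 .
\end{equation}

\paragraph{Step 1: the energy identity.}
Set
\[
\zeta=\partial_\tau\psi,\qquad z=j-\zeta' .
\]
By Amp\`ere's law, $z$ plays the role of the electron current. Applying
$\partial_\tau$ to \eqref{eqpsi}, we get
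\begin{equation}\label{eqz}
z'=-e^{\phi_c+\psi}\zeta+f,\qquad
f=r_1-e^{\phi_c}(e^\psi-1)\partial_\tau\phi_c .
\end{equation}
The relative energy density is $\cH=\cH_1+\cH_2$, where
\begin{align*}
\cH_1&=\eta(\tS_c+v)-\eta(\tS_c)-\nabla\eta(\tS_c)\cdot v,\\
\cH_2&=\tfrac12\psi'^2+e^{\phi_c}k(\psi),\qquad k(\psi)=(\psi-1)e^\psi+1 .
\end{align*}
By \eqref{eqtau} and \eqref{eqz},
\begin{align*}
\partial_\tau\cH_1&=-(g_1j)'-j\psi'+g\cdot r
+\big(g-\nabla^2\eta(\tS_c)v\big)\cdot\partial_\tau\tS_c,\\
\partial_\tau\cH_2&=\psi'(j-z)+\psi(f-z')+e^{\phi_c}k(\psi)\,\partial_\tau\phi_c .
\end{align*}
The terms $j\psi'$ cancel in the sum, and we obtain
\begin{equation}\label{local}
\partial_\tau\cH+(g_1j+\psi z)'=\cR,\qquad
\cR=O\big(|r||V|+|\partial_\tau S_c||V|^2\big).
\end{equation}
From \eqref{small} and $|r|\lesssim\rho^2\m$ we get
\begin{equation}\label{err}
f^2+\beta^{-1}|\cR|\le\rho^2\big(C\varepsilon|V|^2+C_0\m^2\big).
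\end{equation}
Let $\varphi\in C^2(\R)$ be any bounded function such that
\begin{equation}\label{adm}
\omega:=\varphi'>0,\qquad|\omega'|\le2\beta\omega .
\end{equation}
Then \eqref{local} gives
\begin{equation}\label{id}
\frac d{dt}\int\varphi\cH
=\int\omega\big(g_1j+\psi z-\dot D\cH\big)+\int\varphi\cR .
\end{equation}

\paragraph{Step 2: a sum of squares.}
Set
\[
\cE=Kp^2+j^2+\psi^2+\psi'^2,\qquad
\Lambda=K(\sV p-j)^2+(\sV\psi-z)^2+(j-z)^2 .
\]
The three squares in $\Lambda$ bound successively $z$, $j$ and $p$ in terms of
$\psi$. Since $|q|\le C(|p|+|j|)$, we have
\begin{equation}\label{coer}
|V|^2\le C(\psi^2+\Lambda),\qquad |V|^2+\psi'^2\le C\cE .
\end{equation}
Both $g_1-Kp$ and $j-q$ are $O((|S_c|+|V|)|V|)$. Therefore
\[
g_1j+\psi z-\dot D\cH=Kpj+\psi z-\tfrac12\dot D\cE
+O\big((|S_c|+|V|)|V|^2\big).
\]
Using $\sV^2=1+K$ and $j-z=\zeta'$, one checks the identity
\[
Kpj+\psi z-\frac\sV2\big(Kp^2+j^2+\psi^2\big)
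=-\frac\Lambda{2\sV}-\frac{z\zeta'}\sV .
\]
For $\delta$ small, $C|V|^3\le\frac\varepsilon{18}\cE$. By \eqref{Sbound} and
\eqref{small} we arrive at the pointwise bound
\begin{equation}\label{point}
g_1j+\psi z-\dot D\cH\le-\frac\Lambda{2\sV}
-\Big(\frac14-\frac1{18}\Big)\varepsilon\cE
-\frac{z\zeta'}\sV+C\varepsilon\rho^2|V|^2 .
\end{equation}
To treat $z\zeta'$ we integrate by parts and use \eqref{eqz}, \eqref{adm} and
$e^{\phi_c+\psi}\ge\frac12$:
\begin{align*}
-\int\omega z\zeta'&=\int(\omega z'+\omega'z)\zeta\\
&\le\int\omega\Big(-\tfrac12\zeta^2+(|f|+2\beta|z|)|\zeta|\Big)
\le\int\omega\big(f^2+4\beta^2z^2\big).
\end{align*}
Now $z^2\le2\Lambda+2\sV^2\psi^2$, and $\beta^2\le\varepsilon/(144\sV^2)$ by
\eqref{beta}. Hence
\[
\frac{4\beta^2z^2}\sV\le\frac\Lambda{4\sV}+\frac\varepsilon{18}\cE .
\]
Inserting these bounds and \eqref{err} in \eqref{id}, we obtain the virial
inequality
\begin{equation}\label{virial}
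\frac d{dt}\int\varphi\cH
+\int\omega\Big(\frac\varepsilon8\cE+\frac\Lambda{4\sV}\Big)
\le\int(\omega+\beta|\varphi|)\rho^2\big(C\varepsilon|V|^2+C_0\m^2\big).
\end{equation}
Note that $|\int\varphi\cH|\le C_R\delta^2\|\varphi\|_{L^\infty}$ by
\eqref{mod}.

\paragraph{Step 3: choice of the weight.}
First take $\varphi=\varphi_R$. By \eqref{w1}, it satisfies \eqref{adm} and
\[
(\omega_R+\beta\varphi_R)\rho^2\le2\min\{\rho\,\omega_R,\rho\}.
\]
By \eqref{coer}, the right-hand side of \eqref{virial} is then at most
\[
C\varepsilon\int\rho\,\omega_R(\psi^2+\Lambda)+C_0\m^2 .
\]
Here $C$ depends only on $K$, so we may require $C\varepsilon_0\le1/(4\sV)$.
The term with $\Lambda$ is absorbed by the left-hand side, and integration in
time gives \eqref{vir1}.

Next take $\varphi=\tanh(ax)$ with $0<a\le\beta$, which also satisfies
\eqref{adm}. Since $\omega+\beta|\varphi|\le2\beta$ and $\rho^2\le4\omega_R$,
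the right-hand side of \eqref{virial} is $\lesssim X^2+\m^2$. Integration in
time gives \eqref{vir2}. \qed

\begin{remark}
The form $\Lambda$ vanishes exactly when $(p,j,z)=(1,\sV,\sV)\psi$. This is
the long wave mode of the KdV approximation. In the complementary directions
the coercivity in \eqref{virial} is of order $1$ rather than $\varepsilon$.
This is why the $O(\varepsilon)$ errors caused by the soliton leave only a term
in $\psi$. The assumption $K>0$ is needed for $\cE$ and $\Lambda$ to control
$p$.
\end{remark}

\section{Bounding the potential: proof of Lemma \ref{lem:pot}}\label{sec:pot}

The function $w=\chi v=Qw$ belongs to $C^0H^1_\beta\cap C^1L^2_\beta$ and
solves \eqref{eqw}. So
\[
w(t)=e^{t\cL}Qw(0)+\int_0^te^{(t-s)\cL}Q(\chi r+F)(s)\,ds .
\]
By \eqref{star1}, \eqref{mod} and \eqref{F},
\[
\|w(t)\|_*\lesssim C_R\delta\,e^{-\theta t}
+R^{-1}\int_0^te^{-\theta(t-s)}X(s)\,ds .
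\]
By \eqref{ell} and \eqref{star1},
\[
\|\chi\psi\|_\beta\lesssim\|Gw_1\|_\beta+R^{-1}X\lesssim\|w\|_*+R^{-1}X .
\]
The lemma follows from Young's convolution inequality in $L^2(0,T)$. \qed

\appendix

\section{Proof of Lemma \ref{lem:c}}\label{app:A}

The first equation in \eqref{profile} is equivalent to
\[
u_c=\frac{cn_c}{1+n_c},\qquad
\phi_c=\frac{c^2}2\Big(1-\frac1{(1+n_c)^2}\Big)-K\log(1+n_c).
\]
For small amplitudes the second relation can be inverted as
$n_c=N(\phi_c,c)$. Here $N$ is smooth, $N(0,c)=0$ and
$\partial_\phi N(0,c)=(c^2-K)^{-1}$. It is therefore enough to consider
$\phi_c$, which solves
\[
\Phi(\phi,c):=-\phi''+e^\phi-1-N(\phi,c)=0 .
\]
Let $Y^k$ be the space of even functions $h$ with $\cosh(4\beta x)h\in H^k$.
By Theorem \ref{thm:wave}, $\phi_{c_0}\in Y^2$. The map
$\Phi:Y^2\times\R\to Y^0$ is $C^1$ near $(\phi_{c_0},c_0)$. Its derivative in
$\phi$ at this point is $-\partial_x^2+\lambda^2$ plus a potential which
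vanishes at infinity, where
\[
\lambda^2=1-(c_0^2-K)^{-1}\ge\varepsilon>(4\beta)^2 .
\]
This derivative is thus a compact perturbation of an isomorphism
$Y^2\to Y^0$. It is injective: by the constancy of the Wronskian, every element
of its kernel is a multiple of $\phi_{c_0}'$, which is odd. So it is
invertible.

The implicit function theorem gives a $C^1$ curve of solutions in $Y^2$, which
are positive at $x=0$. The autonomous equation $\Phi(\phi,c)=0$ has at most one
even decaying solution with $\phi(0)>0$. Indeed, by the first integral,
$\phi(0)$ must be the first positive zero of
$s\mapsto\int_0^s(e^y-1-N(y,c))\,dy$. So the curve is $c\mapsto\phi_c$. \qed

\section{Proof of Lemma \ref{lem:mod}}\label{app:B}

For $h\in H^1$ set
\[
\Psi(h,d,c)=P\big(\chi\,(h(\cdot+d)-\tS_c)\big)\in\Ran P .
\]
This map is $C^1$ and vanishes at $(\tS_{c_0},0,c_0)$. Its derivative in
$(d,c)$ at this point is invertible, by \eqref{nondeg}. So for $h$ near
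$\tS_{c_0}$ it has a unique zero $(d,c)$ in a fixed neighborhood of $(0,c_0)$,
and
\[
|d|+|c-c_0|\le C_R\|h-\tS_{c_0}\|_{H^1}.
\]
Given $t$, choose $x_0$ with $\|U(t,\cdot+x_0)-S_{c_0}\|_{H^1}<2\delta$. Apply
the above to $h=\tU(t,\cdot+x_0)$ and set $D=x_0+d$. This gives \eqref{mod}.

Two choices of $x_0$ differ by an amount which tends to $0$ with $\delta$. By
uniqueness, $(c,D)$ does not depend on the choice. Locally in time $x_0$ can be
taken constant, and $(t,d,c)\mapsto\Psi(\tU(t,\cdot+x_0),d,c)$ is $C^1$ because
$\tU\in C^0H^1\cap C^1L^2$. The implicit function theorem then shows that $c$
and $D$ are $C^1$. \qed

\end{document}
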